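# Variance inflation and the worst-case cost of post-selection inference

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider confidence intervals in linear regression that remain valid after arbitrary variable selection. Their width is set by the PoSI constant, which lies between the orders $\sqrt{\log p}$ and $\sqrt p$ depending on the collinearity of the design. We determine its worst-case dependence on collinearity exactly. A variance inflation factor $V$ enters through the multiplier
$$\Phi(V)=\big[(\sqrt V-1)/(\sqrt V+1)\big]^{1/2}.$$
If selection is among models of size at most $s$, with $s\to\infty$ and $s=o(p)$, the worst-case constant is asymptotic to $\Phi(V)\sqrt{2s\log(p/s)}$. If all submodels are allowed, the worst-case constant for a given predictor is asymptotic to $c_*\Phi(V)\sqrt p$. The universal number $c_*$ is given by a variational formula over a class of vector quantizers, and lies in $[\sqrt{2/\pi},\sqrt3/2]$. We do not obtain it in closed form. As a consequence, the normalized worst-case PoSI constant converges to $c_*$ whenever the admissible condition number grows to infinity more slowly than doubly exponentially. Designs with bounded condition number, together with a linear-time selection rule, come arbitrarily close to this limit.

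## 1 Introduction and Setup

Let
$$\mathbf Y=\boldsymbol\mu+\sigma\mathbf z,\qquad \mathbf z\sim\mathcal N(0,\mathbb I_n),$$
and let $\mathbb X=[\mathbf x_1,\dots,\mathbf x_p]\in\mathbb R^{n\times p}$ be a fixed design of full column rank. We treat $\sigma$ as known until Section 5.3.

For $M\subseteq[p]$, write $\mathbf P_M$ for the orthogonal projector onto $\mathrm{span}\{\mathbf x_i:i\in M\}$. For $j\notin M$, define the adjusted predictor and its direction by
$$\mathbf r_{j,M}=(\mathbb I-\mathbf P_M)\mathbf x_j,\qquad \boldsymbol\ell_{j,M}=\mathbf r_{j,M}/\|\mathbf r_{j,M}\|.$$
The standardized error of the least squares coefficient of $\mathbf x_j$ in the model $M\cup\{j\}$ equals $\langle\mathbf z,\boldsymbol\ell_{j,M}\rangle$.

Fix $\alpha\in(0,1)$. Following Berk et al. (2013), we distinguish two kinds of protection against selection:

- *One predictor.* $K_j(\mathbb X,\alpha)$ is the $(1-\alpha)$-quantile of $\max_{M\not\ni j}|\langle\mathbf z,\boldsymbol\ell_{j,M}\rangle|$. This is the PoSI1 constant.
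- *All predictors.* $K(\mathbb X,\alpha)$ is the same quantile with the maximum also taken over $j$. This is the PoSI constant. If only models with $|M\cup\{j\}|\le s$ are allowed, we write $K^{(s)}(\mathbb X,\alpha)$.

Intervals whose half-width is $K$ standard errors are valid for every selection rule.

The size of these constants has been studied from several directions. Berk et al. (2013, Section 6) showed that $K\asymp\sqrt{\log p}$ for orthogonal designs, constructed designs with $K\ge(0.6363+o(1))\sqrt p$, and proved the universal bound $K\le(\sqrt3/2+o(1))\sqrt p$. These results do not say whether the normalized worst case has a limit, or which designs approach it. Zhang (2013) gave counting bounds for sparse model families. Bachoc, Leeb and Pötscher (2019) found the order $\sqrt p$ for the analogous constant in prediction.

The work closest to ours is Bachoc, Blanchard and Neuvial (2018), who interpolate between orthogonal and arbitrary designs. Under a restricted isometry condition with constant $\delta$, they bound $K^{(s)}$ by a quantity of order $\sqrt{\log p}+\delta\sqrt{s\log(ep/s)}$, and they show that this order is attained in many regimes. Their condition constrains all submatrices simultaneously, and it does not identify the leading constant.

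We measure collinearity instead by the *variance inflation factor* (VIF)
$$V_j(\mathbb X)=(\mathbb X^\top\mathbb X)_{jj}\,\big[(\mathbb X^\top\mathbb X)^{-1}\big]_{jj}\ \ge1,\qquad V(\mathbb X)=\max_jV_j(\mathbb X).$$
For centered columns this is the usual regression diagnostic. Everything below is expressed through the increasing function
$$\Phi(V)=\sqrt{\frac{\sqrt V-1}{\sqrt V+1}}\in[0,1).$$

The contributions of the paper are as follows.

- In Section 2 we introduce a class of vector quantizers, called *projection codes*, and the associated constant $c_*$.
- In Section 3 we prove non-asymptotic bounds for every design. In particular,
$$K_j\le c_*\Phi(V_j)\sqrt p+O\big(\sqrt{\log p+\log\log(eV_j)}\big),$$
with no condition on the other predictors.
- In Section 4 we show that the leading terms are exact for every $V$, both for all submodels (one predictor) and for sparse submodels (all predictors). We deduce that the normalized worst-case PoSI constant converges.
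- In Section 5 we treat condition numbers and post-selection prediction.

Two questions are not resolved here: the closed form of $c_*$, and the behavior of designs whose VIF is doubly exponential in $p$. The proofs are in Appendices A and B.

Throughout, $[p]=\{1,\dots,p\}$, $\|\cdot\|$ is the Euclidean or spectral norm, and $\kappa(\mathbb X)$ is the ratio of the largest to the smallest singular value. Suprema over designs range over all $n\ge p$, and limits are taken as $p\to\infty$. The letter $\mathbf z$ always denotes a standard Gaussian vector of the relevant dimension.

## 2 Projection codes

**Definition 2.1.** Let $\mathbf x_1,\dots,\mathbf x_m$ be a basis of $\mathbb R^m$ and let $\mathbf a,\mathbf c\in\mathbb R^m$. The corresponding *projection code* is the family of points
$$\mathbf y_M=\mathbf a+\mathbf P_M\mathbf c,\qquad M\subseteq[m].$$
Its *gain* is
$$g=\mathbb E\max_M\big(2\langle\mathbf z,\mathbf y_M\rangle-\|\mathbf y_M\|^2\big)=m-\mathbb E\min_M\|\mathbf z-\mathbf y_M\|^2 .$$
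Let $g_m$ be the supremum of the gain over all projection codes in $\mathbb R^m$, and put
$$c_*^2=\sup_{m\ge1}\frac{g_m}{m}.\tag{2.1}$$

Thus $1-c_*^2$ is the best distortion per coordinate that projection codes can achieve on Gaussian noise. Products of projection codes are projection codes, and their gains add. By Fekete's lemma, the supremum in (2.1) is therefore also a limit.

### 2.1 Relation to quantization

For $m=1$ the two points are arbitrary, and $\pm\sqrt{2/\pi}$ has gain $2/\pi$. On the other hand, by Shannon's rate–distortion bound, any $2^m$ points in $\mathbb R^m$ have expected squared distance at least $m/4$ from $\mathbf z$ (Cover and Thomas, 2006, Chapter 10). Hence
$$\sqrt{2/\pi}\le c_*\le\sqrt3/2.\tag{2.2}$$

The gain also controls the Gaussian width of every part of a code.

**Lemma 2.1.** *Let $(\mathbf y_M)$ be a projection code in $\mathbb R^m$. Let $\mathcal C$ be a nonempty family of subsets such that $\|\mathbf y_M\|\le R$ for all $M\in\mathcal C$. Then*
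$$\mathbb E\max_{M\in\mathcal C}\langle\mathbf z,\mathbf y_M\rangle\le c_*R\sqrt m .$$

### 2.2 Relation to adjusted predictors

For fixed $j$, the vectors $\mathbf r_{j,M}=\mathbf x_j-\mathbf P_M\mathbf x_j$ belong to a projection code in the column space of $\mathbb X$. The next lemma says that a fixed part of each of them lies in a plane that does not depend on $M$. Selection can gain only a bounded amount from that part.

Let $\mathbf x_j^*=\mathbb X(\mathbb X^\top\mathbb X)^{-1}\mathbf e_j$ be the dual basis vector, and let $\boldsymbol\Pi_j$ be the orthogonal projector onto $\mathrm{span}\{\mathbf x_j,\mathbf x_j^*\}$.

**Lemma 2.2.** *For all $M\not\ni j$,*
$$\|(\mathbb I-\boldsymbol\Pi_j)\boldsymbol\ell_{j,M}\|\le\Phi(V_j)\qquad\text{and}\qquad V_j^{-1/2}\|\mathbf x_j\|\le\|\mathbf r_{j,M}\|\le\|\mathbf x_j\| .$$

## 3 Upper bounds for an arbitrary design

### 3.1 All submodels

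**Theorem 3.1.** *For every design and every $j\in[p]$,*
$$K_j(\mathbb X,\alpha)\le c_*\,\Phi(V_j)\sqrt p+3+\sqrt{2\log\frac{32\,p^{3/2}(1+\log V_j)}{\alpha}} .\tag{3.1}$$
*The same bound holds for $K(\mathbb X,\alpha)$ with $V_j$ replaced by $V(\mathbb X)$ and $\alpha$ by $\alpha/p$.*

**Remark 3.1 (Explicit form).** By (2.2), $c_*$ may be replaced by $\sqrt3/2$. The resulting multiplier requires one matrix inversion and no search over models. For example:

| $V_j$ | 2 | 5 | 10 | 100 |
|---|---|---|---|---|
| $c_*\Phi(V_j)$ lies in | $[0.330,\,0.359]$ | $[0.493,\,0.536]$ | $[0.575,\,0.625]$ | $[0.721,\,0.784]$ |

**Remark 3.2 (Predictor-specific widths).** Applying (3.1) at level $\alpha/p$ to each predictor gives simultaneously valid intervals. A predictor with a small VIF then receives a small multiplier, even if other columns are almost linearly dependent.

### 3.2 Sparse submodels

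**Theorem 3.2.** *For every design and every $s\in[p]$,*
$$K^{(s)}(\mathbb X,\alpha)\le\Phi\big(V(\mathbb X)\big)\sqrt{2s\log\frac{ep}{s}+2\log\frac{4s}{\alpha}}+\sqrt{2\log\frac{2p}{\alpha}} .$$

## 4 Optimality of the bounds

The leading terms in Theorems 3.1 and 3.2 are exact at every level of collinearity.

**Theorem 4.1.** *For every $V\in[1,\infty)$,*
$$\lim_{p\to\infty}\ \frac1{\sqrt p}\ \sup_{\mathbb X:\,V_1(\mathbb X)\le V}K_1(\mathbb X,\alpha)=c_*\,\Phi(V).$$
*More precisely, let $V>1$ and $0<c<c_*\Phi(V)$. For all large $p$ there are designs $\mathbb X_p$ with $V_1(\mathbb X_p)\le V$ and $\sup_p\kappa(\mathbb X_p)<\infty$, and selection rules $\widehat M=\widehat M(\mathbf z)$ computable in $O(p)$ operations, such that*
$$\mathbb P\big[\,|\langle\mathbf z,\boldsymbol\ell_{1,\widehat M}\rangle|>c\sqrt p\,\big]\to1 .$$

**Theorem 4.2.** *Let $V\in(1,\infty)$, $s\to\infty$ and $s/p\to0$. Then*
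$$\sup_{\mathbb X:\,V(\mathbb X)\le V}K^{(s)}(\mathbb X,\alpha)=(1+o(1))\,\Phi(V)\sqrt{2s\log(p/s)} .$$

Letting the admissible collinearity grow gives the limit of the worst-case PoSI constant.

**Corollary 4.3.** *Let $B_p\to\infty$ and $\log\log B_p=o(p)$. Then*
$$\lim_{p\to\infty}\frac1{\sqrt p}\sup_{V(\mathbb X)\le B_p}K(\mathbb X,\alpha)=\lim_{p\to\infty}\frac1{\sqrt p}\sup_{\kappa(\mathbb X)\le B_p}K(\mathbb X,\alpha)=c_* .$$

**Remark 4.1 (Extreme collinearity costs nothing extra).** The limit is the same for $B_p=\log p$ and for $B_p=\exp(\exp(\sqrt p))$. To evaluate it, one only needs to understand sequences of designs with bounded condition number.

**Remark 4.2 (Efficient selection is as harmful as exhaustive search).** When $\boldsymbol\mu=0$, the rule in Theorem 4.1 is a function of the data. After this linear-time selection, an interval with multiplier $c\sqrt p$ has coverage tending to zero.

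## 5 Further aspects

### 5.1 A fixed condition number

When the whole spectrum is constrained, the same multiplier gives the answer within a factor of $1.086$, uniformly in the constraint.

**Proposition 5.1.** *For $\kappa>1$, let $K_p(\kappa)=\sup_{\kappa(\mathbb X)\le\kappa}K(\mathbb X,\alpha)$. Then*
$$\sqrt{\frac2\pi}\;\frac{\kappa-1}{\kappa+1}\le\liminf\frac{K_p(\kappa)}{\sqrt p}\le\limsup\frac{K_p(\kappa)}{\sqrt p}\le c_*\,\frac{\kappa-1}{\kappa+1}.$$

### 5.2 Prediction after selection

Given a nonzero new covariate vector $\mathbf t\in\mathbb R^p$, put $\mathbf c=\mathbb X(\mathbb X^\top\mathbb X)^{-1}\mathbf t$. The prediction from the model $M$ is $\langle\mathbf P_M\mathbf c,\mathbf Y\rangle$. The constant of Bachoc, Leeb and Pötscher (2019), denoted here by $K^{\rm pred}(\mathbb X,\mathbf t,\alpha)$, is the $(1-\alpha)$-quantile of
$$\max_{M:\,\mathbf P_M\mathbf c\ne0}\frac{|\langle\mathbf z,\mathbf P_M\mathbf c\rangle|}{\|\mathbf P_M\mathbf c\|}.$$

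**Proposition 5.2.** *For $B_p$ as in Corollary 4.3,*
$$\frac1{\sqrt p}\ \sup_{\kappa(\mathbb X)\le B_p}\ \sup_{\mathbf t\ne0}K^{\rm pred}(\mathbb X,\mathbf t,\alpha)\to c_* .$$

Thus coefficients and predictions have the same worst-case cost to first order.

### 5.3 Unknown noise level

Suppose $\sigma$ is replaced by an estimator whose ratio $\widehat\sigma/\sigma$ has a law that does not depend on the design and tends to $1$ in probability. Every maximum above is then divided by this ratio, so all the limits are unchanged.

## 6 Discussion

Collinearity and the size of the model search enter the worst-case PoSI constant as separate factors. The first factor is $\Phi(V)$. The second is $\sqrt{2s\log(p/s)}$ for sparse models and $c_*\sqrt p$ for all submodels.

Several questions remain. The first is the value of $c_*$. By (2.1), the equality $c_*=\sqrt{2/\pi}$ holds exactly when no projection code improves on coordinatewise sign quantization. A single finite-dimensional code with $g>2m/\pi$ would refute it.

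Second, Corollary 4.3 does not cover designs with $\log\log V(\mathbb X)$ of order $p$ or larger. For such designs, the standard errors of one coefficient may occupy exponentially many scales, and the last term in (3.1) is no longer negligible.

Finally, it would be interesting to treat rank-deficient designs. There the VIF may be infinite, and a restricted version of it would be needed.

## Appendix A. Main proofs

We use Gaussian concentration in the following form: if $F$ is $1$-Lipschitz, then $\mathbb P[F(\mathbf z)>\mathbb EF(\mathbf z)+u]\le e^{-u^2/2}$ for $u\ge0$ (Boucheron, Lugosi and Massart, 2013, Theorem 5.6).

### A.1 Proof of Theorem 3.1

We work in the column space of $\mathbb X$, identified with $\mathbb R^p$. Fix $j$, drop it from the notation, and put $\eta=p^{-1/2}$.

We partition the subsets $M\not\ni j$ according to two features.

- *The norm of $\mathbf r_M$.* By Lemma 2.2, these norms lie in an interval with endpoint ratio $\sqrt V$. Since $\log(1+\eta)\ge\eta\log2$, this interval is covered by at most $1+\sqrt p\,\log_2\sqrt V\le\sqrt p\,(1+\log V)$ intervals of the form $[\rho,(1+\eta)\rho)$.
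- *The position of $\boldsymbol\Pi\boldsymbol\ell_M$.* These points lie in a unit ball of dimension at most two. It is covered by at most $\lceil2\sqrt2/\eta\rceil^2\le16p$ sets of diameter at most $\eta$.

This gives $J\le16p^{3/2}(1+\log V)$ nonempty classes.

Fix a class $\mathcal C$, with norm interval $[\rho,(1+\eta)\rho)$. Pick $M_0\in\mathcal C$ and put $\mathbf h=\boldsymbol\Pi\boldsymbol\ell_{M_0}$. The points
$$\mathbf y_M=\frac{\mathbf r_M}{\rho}-\mathbf h=\Big(\frac{\mathbf x_j}\rho-\mathbf h\Big)+\mathbf P_M\Big(-\frac{\mathbf x_j}\rho\Big)$$
belong to a projection code in $\mathbb R^p$. For $M\in\mathcal C$ we have $\|\boldsymbol\ell_M-\mathbf r_M/\rho\|\le\eta$, so Lemma 2.2 gives
$$\|\mathbf y_M\|\le\eta+\|(\mathbb I-\boldsymbol\Pi)\boldsymbol\ell_M\|+\|\boldsymbol\Pi\boldsymbol\ell_M-\mathbf h\|\le\Phi(V)+2\eta .$$
Write $\boldsymbol\ell_M=\mathbf y_M+\mathbf h+(\boldsymbol\ell_M-\mathbf r_M/\rho)$. Using Lemma 2.1, $\mathbb E\langle\mathbf z,\mathbf h\rangle=0$ and $c_*\le1$, we get
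$$\mathbb E\max_{M\in\mathcal C}\langle\mathbf z,\boldsymbol\ell_M\rangle\le c_*(\Phi(V)+2\eta)\sqrt p+\eta\,\mathbb E\|\mathbf z\|\le c_*\Phi(V)\sqrt p+3 .$$

Each class maximum is a $1$-Lipschitz function of $\mathbf z$. A union bound over the classes and the two signs yields
$$\mathbb P\Big[\max_M|\langle\mathbf z,\boldsymbol\ell_M\rangle|>c_*\Phi(V)\sqrt p+3+u\Big]\le2Je^{-u^2/2}.$$
Taking $u=\sqrt{2\log(2J/\alpha)}$ proves (3.1). A further union bound over $j$ proves the claim for $K$. ∎

### A.2 Proof of Theorem 3.2

Decompose
$$|\langle\mathbf z,\boldsymbol\ell_{j,M}\rangle|\le\|\boldsymbol\Pi_j\mathbf z\|+|\langle\mathbf z,(\mathbb I-\boldsymbol\Pi_j)\boldsymbol\ell_{j,M}\rangle| .$$
Since $\boldsymbol\Pi_j$ has rank at most two, $\mathbb P[\|\boldsymbol\Pi_j\mathbf z\|>u]\le e^{-u^2/2}$. Hence, with probability at least $1-\alpha/2$, the first term is at most $\sqrt{2\log(2p/\alpha)}$ for all $j$.

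By Lemma 2.2, the second term is the absolute value of a centered Gaussian variable with standard deviation at most $\Phi(V(\mathbb X))$. There are at most $Q=s(ep/s)^s$ admissible pairs $(j,M)$. With probability at least $1-\alpha/2$, all these terms are at most $\Phi(V(\mathbb X))\sqrt{2\log(4Q/\alpha)}$. ∎

### A.3 From codes to designs

The lower bounds require realizing a code, including its arbitrary offset $\mathbf a$, inside the spans of submodels. We do this with many copies of the code and one rank-one correction. As in the method of types, we fix the empirical distribution of the selected subsets, which makes the correction exact.

**Lemma A.1.** *Let $0<c_0<c_*$. There are $m\ge1$ and $C<\infty$ such that the following holds for all large $N$, with $d=Nm$. There exist an invertible matrix $\mathbb W\in\mathbb R^{d\times d}$, a vector $\mathbf b\in\mathbb R^d$, a number $R>0$, and a family $\mathcal M$ of subsets of $[d]$ with associated vectors $\boldsymbol\beta_M\in\mathbb R^d$, such that:*

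1. *$\|\mathbb W\|$, $\|\mathbb W^{-1}\|$ and $\|\mathbf b\|/R$ are at most $C$.*
2. *For $M\in\mathcal M$, the vector $\boldsymbol\beta_M$ is supported on $M$, and $\mathbf w_M=\mathbb W\boldsymbol\beta_M$ satisfies $\|\mathbf w_M\|=R$ and $(\mathbb W^\top\mathbf w_M)_i=b_i$ for all $i\in M$.*
3. *There is a rule $\widehat M(\mathbf z)\in\mathcal M$, computable in $O(N)$ operations, with $\mathbb P[\langle\mathbf z,\mathbf w_{\widehat M}\rangle>c_0R\sqrt d\,]\to1$.*

**Proof.** *Step 1: the block.* Choose a projection code in some $\mathbb R^m$, with basis matrix $\mathbb X_0$ and vectors $\mathbf a,\mathbf c$, whose gain satisfies $g>c_0^2m$. Let $S(\mathbf z)$ index a nearest code point, with a fixed rule for ties, and let $\pi$ be its law. Put
$$\xi=\mathbb E\langle\mathbf z,\mathbf P_{S(\mathbf z)}\mathbf c\rangle,\qquad v(\theta)=\mathbb E\|\theta\mathbf a+\mathbf P_{S(\mathbf z)}\mathbf c\|^2,\qquad \tau=\mathbb E\|\mathbf P_{S(\mathbf z)}\mathbf c\|^2 .$$
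Then $g=2\xi-v(1)>0$, so $\xi>0$. By the Cauchy–Schwarz inequality, $\tau>0$ and $v(\theta)>0$ for all $\theta$. Also $\xi^2/v(1)\ge2\xi-v(1)=g$. By continuity we can fix $\theta$ near $1$ with
$$\xi^2/v(\theta)>c_0^2m\qquad\text{and}\qquad1+\theta\langle\mathbf a,\mathbf c\rangle/\tau\ne0.\tag{A.1}$$

*Step 2: fixing the type.* Choose nonnegative integers $n_S$, $S\subseteq[m]$, with sum $N$ and $|n_S-N\pi_S|\le1$. Identify subsets of $[d]$ with tuples $M=(S_1,\dots,S_N)$. Let $\mathcal M$ consist of the tuples in which each $S$ occurs exactly $n_S$ times.

Let $\bar{\mathbb X}$ be block diagonal with $N$ blocks $\mathbb X_0$, and put
$$\mathbf A=(\mathbf a,\dots,\mathbf a),\qquad \mathbf C=(\mathbf c,\dots,\mathbf c),\qquad \mathbf u_M=(\mathbf P_{S_1}\mathbf c,\dots,\mathbf P_{S_N}\mathbf c),\qquad \mathbf w_M=\mathbf u_M+\theta\mathbf A .$$
The vector $\mathbf u_M$ is the projection of $\mathbf C$ onto the span of the columns of $\bar{\mathbb X}$ indexed by $M$. So $\mathbf u_M=\bar{\mathbb X}\boldsymbol\beta_M$ with $\boldsymbol\beta_M$ supported on $M$. The three numbers
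$$\tau_N=\langle\mathbf C,\mathbf u_M\rangle=\|\mathbf u_M\|^2,\qquad \omega_N=\langle\mathbf A,\mathbf w_M\rangle,\qquad R^2=\|\mathbf w_M\|^2$$
do not depend on $M\in\mathcal M$. Moreover, $\tau_N/N\to\tau$, $\omega_N=O(N)$ and $R^2/N\to v(\theta)$.

*Step 3: the correction.* Define
$$\mathbf L=\mathbb I+\frac{\theta}{\tau_N}\mathbf A\mathbf C^\top,\qquad \mathbb W=\mathbf L\bar{\mathbb X},\qquad \mathbf b=\bar{\mathbb X}^\top\Big[\Big(1+\frac{\theta\omega_N}{\tau_N}\Big)\mathbf C+\theta\mathbf A\Big].$$
The norm of $\mathbf A\mathbf C^\top/\tau_N$ is bounded. By (A.1), $1+\theta\langle\mathbf A,\mathbf C\rangle/\tau_N$ is bounded away from zero for large $N$. The Sherman–Morrison formula then shows that $\|\mathbf L^{-1}\|$ is bounded. Since $\|\mathbf b\|=O(\sqrt N)$ and $R\asymp\sqrt N$, claim 1 follows.

For $M\in\mathcal M$ we have $\mathbb W\boldsymbol\beta_M=\mathbf L\mathbf u_M=\mathbf u_M+\theta\mathbf A=\mathbf w_M$, and
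$$\mathbb W^\top\mathbf w_M=\bar{\mathbb X}^\top\Big[\mathbf u_M+\theta\mathbf A+\frac{\theta\omega_N}{\tau_N}\mathbf C\Big]=\mathbf b-\bar{\mathbb X}^\top(\mathbf C-\mathbf u_M).$$
The last term vanishes on the coordinates in $M$. This proves claim 2.

*Step 4: the rule.* Split $\mathbf z$ into blocks $\mathbf z_1,\dots,\mathbf z_N$ and compute the subsets $S(\mathbf z_k)$. Their counts differ from the $n_S$ by $O_P(\sqrt N)$. Reassigning $O_P(\sqrt N)$ blocks therefore produces a tuple $\widehat M\in\mathcal M$. As $m$ is fixed, this takes $O(N)$ operations.

Each reassignment changes the inner product with $\mathbf z$ by at most $2\|\mathbf c\|\max_k\|\mathbf z_k\|=O_P(\sqrt{\log N})$. By the law of large numbers,
$$\langle\mathbf z,\mathbf w_{\widehat M}\rangle=\sum_{k=1}^N\langle\mathbf z_k,\theta\mathbf a+\mathbf P_{S(\mathbf z_k)}\mathbf c\rangle+O_P\big(\sqrt{N\log N}\big)=N\xi+o_P(N).$$
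Hence $\langle\mathbf z,\mathbf w_{\widehat M}\rangle/(R\sqrt d)$ converges in probability to $\xi/\sqrt{m\,v(\theta)}$, which exceeds $c_0$ by (A.1). ∎

The next lemma attaches a predictor of interest whose VIF is at most a prescribed value.

**Lemma A.2.** *Let $\mathbb W$ be invertible, and let $\mathbf b,R,\mathcal M$ satisfy claim 2 of Lemma A.1. Let $V>1$, $\phi=\Phi(V)$ and $h=R\sqrt{1-\phi^2}/\phi$. Consider the design in $\mathbb R^d\times\mathbb R^2$ with columns*
$$\mathbf x_0=(0,\,1,\,\phi),\qquad \mathbf x_i=\Big(\mathbb W\mathbf e_i,\ -\frac{b_i}{h},\ -\frac{b_i}{h\phi}\Big),\quad i\in[d].$$
*It has full column rank, the VIF of $\mathbf x_0$ is at most $V$, and for all $M\in\mathcal M$,*
$$\boldsymbol\ell_{0,M}=\Big(\phi\,\frac{\mathbf w_M}{R},\ \sqrt{1-\phi^2},\ 0\Big).\tag{A.2}$$
*Its condition number is bounded in terms of $V$, $\|\mathbb W\|$, $\|\mathbb W^{-1}\|$ and $\|\mathbf b\|/R$.*

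**Proof.** The norm of the design is bounded in terms of the stated quantities. From a combination $\beta_0\mathbf x_0+\sum_i\beta_i\mathbf x_i$, one recovers $(\beta_i)_{i\ge1}$ by applying $\mathbb W^{-1}$ to the first $d$ coordinates, and then $\beta_0$ from the next coordinate. This gives full rank and the bound on the condition number.

The vector $\mathbf n=(0,1,-\phi)$ is orthogonal to $\mathbf x_1,\dots,\mathbf x_d$. So the distance from $\mathbf x_0$ to their span is at least $\langle\mathbf x_0,\mathbf n\rangle/\|\mathbf n\|$. The VIF equals $\|\mathbf x_0\|^2$ divided by the square of this distance, and is therefore at most
$$\frac{\|\mathbf x_0\|^2\|\mathbf n\|^2}{\langle\mathbf x_0,\mathbf n\rangle^2}=\Big(\frac{1+\phi^2}{1-\phi^2}\Big)^2=V .$$

Now let $\mathbf q=(\mathbf w_M,h,0)$. For $i\in M$,
$$\langle\mathbf q,\mathbf x_i\rangle=(\mathbb W^\top\mathbf w_M)_i-b_i=0.$$
Claim 2 also gives $\langle\mathbf b,\boldsymbol\beta_M\rangle=\|\mathbf w_M\|^2=R^2$, so that
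$$\sum_{i\in M}(\boldsymbol\beta_M)_i\,\mathbf x_i+\frac{R^2}{h\phi^2}\,\mathbf x_0=\Big(\mathbf w_M,\ \frac{R^2(1-\phi^2)}{h\phi^2},\ 0\Big)=\mathbf q .$$
Thus $\mathbf q$ is a positive multiple of $\mathbf r_{0,M}$. Since $\|\mathbf q\|=R/\phi$, we obtain (A.2). ∎

### A.4 Proof of Theorem 4.1

The upper bound follows from Theorem 3.1, which also settles the case $V=1$.

Let $V>1$ and choose $c_0<c_*$ with $c<c_0\Phi(V)$. Apply Lemma A.1 with $N=\lfloor(p-1)/m\rfloor$, and then Lemma A.2. To reach $p$ columns, append fewer than $m$ orthonormal columns supported on new rows. These columns are never selected.

The resulting designs have bounded condition number, and the VIF of $\mathbf x_0$ is at most $V$. Let $\mathbf z'$ consist of the first $d$ coordinates of $\mathbf z$, and let $\widehat M=\widehat M(\mathbf z')$. By (A.2),
$$\langle\mathbf z,\boldsymbol\ell_{0,\widehat M}\rangle=\Phi(V)\,\frac{\langle\mathbf z',\mathbf w_{\widehat M}\rangle}{R}+O_P(1).$$
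Since $d/p\to1$, claim 3 of Lemma A.1 shows that this exceeds $c\sqrt p$ with probability tending to one. After relabeling $\mathbf x_0$ as the first column, $K_1\ge c\sqrt p$ for all large $p$. ∎

### A.5 Proof of Theorem 4.2

The assumptions imply $\log p=o(s\log(p/s))$, as one sees by treating $s\le\sqrt p$ and $s>\sqrt p$ separately. The upper bound therefore follows from Theorem 3.2.

The lower bound uses a variant of the example of Berk et al. (2013, Section 6.2), in which one predictor is equally correlated with all the others. Take $d=p-1$, $\mathbb W=\mathbb I_d$ and $\mathbf b=(1,\dots,1)$. Let $\mathcal M$ consist of the subsets of size $s-1$, and let $\boldsymbol\beta_M$ be the indicator vector of $M$. Claim 2 of Lemma A.1 holds with $R=\sqrt{s-1}$, so Lemma A.2 applies.

For $i\ge1$, the unit vector $(\mathbf e_i,0,0)$ has inner product $1$ with $\mathbf x_i$ and is orthogonal to every other column. Hence the VIF of $\mathbf x_i$ is at most $\|\mathbf x_i\|^2=1+O(1/s)$. So $V(\mathbb X)\le V$ for large $p$.

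Let $\widehat M$ index the $s-1$ largest among $z_1,\dots,z_d$, and fix $\varepsilon\in(0,1)$. The number of these coordinates exceeding $(1-\varepsilon)\sqrt{2\log(p/s)}$ is binomial, and its mean divided by $s$ tends to infinity. So it is at least $s$ with probability tending to one. On this event, (A.2) gives
$$\langle\mathbf z,\boldsymbol\ell_{0,\widehat M}\rangle\ge(1-\varepsilon)\,\Phi(V)\sqrt{2(s-1)\log(p/s)}-|z_{d+1}| .$$
Letting $\varepsilon\to0$ completes the proof. ∎

### A.6 Proof of Corollary 4.3

We have $V(\mathbb X)\le\kappa(\mathbb X)^2$. On either class, the last term in the bound of Theorem 3.1 for $K$ is therefore $o(\sqrt p)$. As $\Phi<1$, both upper limits are at most $c_*$.

Conversely, given $0<c<c_*$, choose $V$ with $c<c_*\Phi(V)$. The designs of Theorem 4.1 have bounded condition number, so they belong to both classes for large $p$. They satisfy $K\ge K_1\ge c\sqrt p$. ∎

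## Appendix B. Additional proofs

### B.1 Proof of Lemma 2.1

We may assume $R>0$. Let $w\ge0$ be the expectation in question. For every $\lambda\ge0$, the points $\lambda\mathbf y_M$ form a projection code, so
$$2\lambda w-\lambda^2R^2\le g_m\le c_*^2m.$$
Take $\lambda=w/R^2$. ∎

### B.2 Proof of Lemma 2.2

Write $\mathbf r=\mathbf r_{j,M}$, $\boldsymbol\ell=\boldsymbol\ell_{j,M}$ and $k=\sqrt{V_j}=\|\mathbf x_j\|\|\mathbf x_j^*\|$. Since $\langle\mathbf x_i,\mathbf x_j^*\rangle=\mathbb 1\{i=j\}$, we have
$$\langle\mathbf r,\mathbf x_j^*\rangle=1,\qquad\langle\mathbf r,\mathbf x_j\rangle=\|\mathbf r\|^2 .$$
The Cauchy–Schwarz inequality gives $\|\mathbf x_j^*\|^{-1}\le\|\mathbf r\|\le\|\mathbf x_j\|$, which is the second claim.

Let $\mathbf u$ and $\mathbf v$ be the unit vectors along $\mathbf x_j$ and $\mathbf x_j^*$, so that $\langle\mathbf u,\mathbf v\rangle=1/k$. Multiplying the two identities above, we get
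$$\frac1k=\langle\boldsymbol\ell,\mathbf u\rangle\langle\boldsymbol\ell,\mathbf v\rangle\le\Big\langle\boldsymbol\ell,\frac{\mathbf u+\mathbf v}2\Big\rangle^2\le\|\boldsymbol\Pi_j\boldsymbol\ell\|^2\;\frac{1+1/k}{2}.$$
Thus $\|\boldsymbol\Pi_j\boldsymbol\ell\|^2\ge2/(k+1)$, that is, $\|(\mathbb I-\boldsymbol\Pi_j)\boldsymbol\ell\|^2\le(k-1)/(k+1)$. ∎

### B.3 Proof of Proposition 5.1

Kantorovich's inequality (Horn and Johnson, 2013, Section 7.4) states that
$$(\mathbf e^\top\mathbf G\mathbf e)(\mathbf e^\top\mathbf G^{-1}\mathbf e)\le\frac{(\lambda_{\max}+\lambda_{\min})^2}{4\lambda_{\max}\lambda_{\min}}$$
for a unit vector $\mathbf e$ and a positive definite matrix $\mathbf G$. With $\mathbf G=\mathbb X^\top\mathbb X$, this gives $\sqrt{V(\mathbb X)}\le(\kappa+\kappa^{-1})/2$, and so $\Phi(V(\mathbb X))\le(\kappa-1)/(\kappa+1)$. The upper bound follows from Theorem 3.1.

For the lower bound, let $d=p-1$ be even. For the other parity, append one orthogonal unit column. Index the coordinates by $0,\dots,d$, put $\mathbf f=d^{-1/2}\sum_{i\ge1}\mathbf e_i$, and define $t$ by $e^{2t}=\kappa$. Take
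$$\mathbb X=\mathbb I+(\cosh t-1)(\mathbf e_0\mathbf e_0^\top+\mathbf f\mathbf f^\top)-\sinh t\,(\mathbf e_0\mathbf f^\top+\mathbf f\mathbf e_0^\top).$$
This matrix is symmetric with eigenvalues $e^{t}$, $e^{-t}$ and $1$. Its inverse is obtained by replacing $t$ with $-t$.

For $M\subset[d]$ with $|M|=d/2$, let $\epsilon_i=1$ on $M$ and $\epsilon_i=-1$ on $[d]\setminus M$. Put
$$\mathbf q=\mathbf e_0+\frac{\sinh t}{\sqrt d}\sum_{i\ge1}\epsilon_i\mathbf e_i .$$
For $i\ge1$,
$$(\mathbb X\mathbf q)_i=\frac{\sinh t}{\sqrt d}(\epsilon_i-1),\qquad(\mathbb X^{-1}\mathbf q)_i=\frac{\sinh t}{\sqrt d}(\epsilon_i+1).$$
So $\mathbf q$ is orthogonal to the columns in $M$ and lies in the span of the columns in $M\cup\{0\}$. Hence $\boldsymbol\ell_{0,M}=\pm\mathbf q/\cosh t$.

Let $M$ index the largest half of $z_1,\dots,z_d$. With $\widetilde z$ denoting their median,
$$\sum_i\epsilon_iz_i=\sum_i|z_i-\widetilde z|=d\sqrt{2/\pi}+o_P(d).$$
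Since $\tanh t=(\kappa-1)/(\kappa+1)$, the claim follows. ∎

### B.4 Proof of Proposition 5.2

We have $\|\mathbf P_M\mathbf c\|^2=\mathbf t_M^\top(\mathbb X_M^\top\mathbb X_M)^{-1}\mathbf t_M$. Let $t_*(M)=\max_{i\in M}|t_i|$, and let $s_{\min},s_{\max}$ be the extreme singular values of $\mathbb X$. Then
$$t_*(M)/s_{\max}\le\|\mathbf P_M\mathbf c\|\le\sqrt p\;t_*(M)/s_{\min}.$$
The quantity $t_*(M)$ takes at most $p$ nonzero values. So the nonzero norms are covered by $J\le p^{3/2}\big(1+\log_2(\sqrt p\,B_p)\big)$ intervals $[\rho,(1+\eta)\rho)$, where $\eta=p^{-1/2}$.

On each of the corresponding classes, apply Lemma 2.1 to $\mathbf y_M=\mathbf P_M\mathbf c/\rho$. As in Section A.1, the expected class maximum is at most $c_*\sqrt p+2$. Concentration and a union bound give
$$K^{\rm pred}\le c_*\sqrt p+2+\sqrt{2\log(2J/\alpha)}=(c_*+o(1))\sqrt p .$$

For the lower bound, take $\mathbb X=\mathbb W$ and $\mathbf t=\mathbf b$ from Lemma A.1, padded to dimension $p$ with orthonormal columns and zeros, respectively. Then $\mathbf c=(\mathbb W^\top)^{-1}\mathbf b$. By claim 2, $\mathbf w_M$ lies in the span of the columns in $M$, and $\mathbf c-\mathbf w_M$ is orthogonal to those columns. Hence $\mathbf P_M\mathbf c=\mathbf w_M$ for all $M\in\mathcal M$. Claim 3 now gives $\liminf K^{\rm pred}/\sqrt p\ge c_0$ for every $c_0<c_*$. ∎
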